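\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\csm}{c_{SM}}
\newcommand{\LL}{\mathcal L}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Kumar's conjecture for 2-sums of small positroids]
{The Hodge index theorem and Kumar's positivity conjecture
for 2-sums of small positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Kumar conjectured that the Chern--Schwartz--MacPherson class of an open
Richardson variety is a nonnegative combination of Schubert classes.
In particular, this should hold for every open positroid variety in a
Grassmannian. We prove it, in all degrees, for the positroids obtained by
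iterated 2-sums from uniform positroids on at most five elements
(Theorem \ref{main}). Their rank, corank and torus complexity are unbounded.
The main step is an inequality among five intersection numbers, which we
deduce from the Hodge index theorem.
The general conjecture is not settled here.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X=G/P$ be a complex flag manifold. Every constructible subset
$R\subset X$ has a Chern--Schwartz--MacPherson class, which can be expanded
in the classes of the Schubert varieties:
$$
\csm(R)=\sum_w a_w\,[X_w]\ \in H_*(X).
$$
The leading term is the class of the closure of $R$, and the coefficient of
the point class is the Euler characteristic of $R$.

When $R$ is a Schubert cell, all the $a_w$ are nonnegative.
S.~Kumar \cite{Ku} conjectured that the same is true when $R\subset G/B$ is an
open Richardson variety, that is, the intersection of two opposite Schubert
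cells. An open positroid variety $\Pi$ in a Grassmannian is the isomorphic
image of such a variety $R$ \cite{KLS}. The coefficients of $\csm(\Pi)$ are
the coefficients of $\csm(R)$ at the Grassmannian permutations, so the
conjecture predicts that they are nonnegative.

In this article we prove this prediction for an infinite family of positroids,
indexed by labeled plane trees. This is a special case of the conjecture, and
we make no claim about the general case. The proof shows that
the operations from which the family is built preserve positivity.
For the most interesting of them, attached to $\Gr(2,5)$, we do not
construct an effective cycle. The sign comes from the Hodge index theorem.

Homology and cohomology are taken with rational coefficients.
A class in $H_*(G/P)$ is called {\em positive} if all of its Schubert
coefficients are nonnegative.

\section{Preliminary results}

For a projective variety $B$, R.~MacPherson \cite{Mac} constructed a
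homomorphism $c_*$ from the group of constructible functions on $B$ to
$H_*(B)$. It commutes with push-forward, and $c_*(1_B)=c(TB)\cap[B]$ when $B$
is smooth. It is compatible with external products.
One sets $\csm(R)=c_*(1_R)$. If $D$ is a simple normal crossing divisor in a
smooth projective variety $Y$, then by \cite{A}
\begin{equation}\label{log}
\csm(Y\setminus D)=c\bigl(TY(-\log D)\bigr)\cap[Y].
\end{equation}

Positivity for Schubert cells in Grassmannians was conjectured by P.~Aluffi
and L.~Mihalcea \cite{AM} and proved by J.~Huh \cite{H}.
P.~Aluffi, L.~Mihalcea, J.~Sch\"urmann and C.~Su \cite{AMSS} proved it for
every $G/P$ by means of characteristic cycles.
Much less is known for Richardson varieties.
J.~Sch\"urmann, C.~Simpson and B.~Wang \cite{SSW} determined the sign of the
Euler characteristic of a general triple intersection of Schubert cells,
which is a weaker statement than Kumar's conjecture.
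N.~Fan, P.~Guo and R.~Xiong \cite{FGX} found Pieri rules which give
the nonnegativity of the coefficients indexed by hook shapes.
The classes of open positroid varieties have been compared with those of affine
Schubert cells in \cite{FGSX} and \cite{SXZ}.

The idea of obtaining Schubert positivity from Hodge theory, in the
absence of an effective cycle, appears in the work of M.~Larson and
A.~Stapledon \cite{LS} on the Schubert coefficients of matroids.

We will use Kleiman's transversality theorem \cite{Kl}. If $h:Y\to G/P$ is a
morphism from a smooth projective variety and $Z\subset G/P$ is a subvariety,
then, for general $g\in G$, the preimage $h^{-1}(gZ)$ is empty or generically
reduced of the expected dimension, and it represents $h^*[Z]\cap[Y]$.
Consequently, the class of every subvariety of $G/P$ is positive.
A class is positive if and only if its intersection numbers with all
Schubert classes are nonnegative.

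We need two lemmas. The first is a standard relative form of (\ref{log}).

\begin{lem}\label{bundle}
Let $\pi:Y\to B$ be a smooth morphism of smooth projective varieties.
Let $D\subset Y$ be a simple normal crossing divisor such that every nonempty
intersection of its components is smooth over $B$.
Then, for every constructible function $\beta$ on $B$,
$$
c_*\bigl(1_{Y\setminus D}\cdot\pi^*\beta\bigr)
=c\bigl(T_{Y/B}(-\log D)\bigr)\cap\pi^*c_*(\beta).
$$
\end{lem}

\begin{proof}
By resolution of singularities and induction on dimension, $\beta$ is an
integral combination of functions $f_*1_{B'}$, where $f:B'\to B$ and $B'$ is
smooth and projective. Both sides commute with push-forward in the Cartesian
square determined by $f$. So we may assume that $\beta=1_B$.
The formula then follows from (\ref{log}) and the exact sequence
$0\to T_{Y/B}(-\log D)\to TY(-\log D)\to\pi^*TB\to0$.
\end{proof}

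Call a real symmetric bilinear form, or a real symmetric matrix,
{\em Lorentzian} if it is not positive definite on any two-dimensional
subspace. Degenerate forms are allowed. This property passes to the Gram
matrix of any family of vectors, and it is preserved when a positive
semidefinite form is subtracted.
For Schur classes of nef vector bundles, the next statement is due to J.~Ross
and M.~Toma \cite{RT}. We need it for other flag manifolds than Grassmannians,
so we include a proof.

\begin{lem}\label{hodge}
Let $Y$ be an irreducible projective variety, let $h:Y\to G/P$ be a morphism,
and let $Z\subset G/P$ be a Schubert variety of codimension $\dim Y-2$.
Then the form
$$
(\xi,\eta)\ \longmapsto\ \int_Y\xi\,\eta\,h^*[Z]
$$
is Lorentzian on the real span of the first Chern classes of line bundles.
\end{lem}

\begin{proof}
Replacing $Y$ by a resolution, we may assume that it is smooth. Set
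$$
I=\{(y,g)\in Y\times G:\ h(y)\in gZ\}.
$$
The projection $I\to Y$ is Zariski locally trivial. Its fiber is isomorphic
to the preimage of $Z$ in $G$, which is irreducible because $P$ is connected.
Hence $I$ is irreducible, of dimension $\dim G+2$.
If $I\to G$ is not dominant, the form is zero.

Otherwise, let $\tilde I\to I$ be a projective resolution, and let
$\tilde I\to G'\to G$ be the Stein factorization. The variety $G'$ is
irreducible. The fiber of $\tilde I$ over a general $g\in G$ is a disjoint
union of smooth connected surfaces $S_1,\dots,S_d$, which map birationally
onto the components of $h^{-1}(gZ)$. These surfaces belong to one smooth family
over an open subset of $G'$, so they have the same class in $H_4(Y)$.
By Kleiman's theorem our form equals $d\int_{S_1}\xi\eta$.
It is Lorentzian by the Hodge index theorem on $S_1$.
\end{proof}

\section{Setup}

Let $E$ be a finite cyclically ordered set, and let $\Gr(k,E)$ be the
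Grassmannian of $k$-dimensional subspaces of $\C^E$.
For $L\in\Gr(k,E)$ and $I\subset E$, let $r_L(I)$ be the dimension of the
projection $\pr_IL\subset\C^I$.
An {\em open positroid variety} is a nonempty set of all $L$ for which $r_L$
takes prescribed values on the cyclic intervals of $E$ \cite{KLS}.
It is invariant under the torus $(\C^\times)^E$.

We write $\Pi_{r,m}\subset\Gr(r,m)$ for the dense one, which belongs to the
uniform positroid of rank $r$ on $\{1,\dots,m\}$.
Thus $\Pi_{2,m}$ is defined by the nonvanishing of the Pl\"ucker coordinates
$p_{12},p_{23},\dots,p_{m1}$. Taking annihilators identifies $\Pi_{r,m}$ with
$\Pi_{m-r,m}$.

Let $A$ be a linearly ordered set, and give $A\cup\{p\}$ the cyclic order
in which $p$ comes last. Call $L\subset\C^{A\cup\{p\}}$
{\em regular at $p$} if the $p$-th coordinate does not vanish on $L$ and the
$p$-th basis vector does not lie in $L$.
Let $L_1\subset\C^{A\cup\{p\}}$ and $L_2\subset\C^{B\cup\{p\}}$ be regular at
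$p$, of dimensions $k_1$ and $k_2$, with $A$ and $B$ disjoint.
Their {\em 2-sum} is
$$
L=L_1\oplus_2L_2=
\bigl\{(u|_A,w|_B):\ u\in L_1,\ w\in L_2,\ u_p=w_p\bigr\}\subset\C^{A\cup B}.
$$
It has dimension $k_1+k_2-1$. For $I\subset A$ and $J\subset B$, its rank
function is given by the usual formula for a 2-sum of matroids
(see \cite[Section 7.1]{O}):
\begin{equation}\label{rank}
r_L(I\cup J)=\min\bigl\{r_{L_1}(I)+r_{L_2}(J),\
r_{L_1}(I\cup p)+r_{L_2}(J\cup p)-1\bigr\}.
\end{equation}
We order $A\cup B$ cyclically by listing $A$ and then $B$.

\begin{lem}\label{twosum}
Let $\Pi_1$ and $\Pi_2$ be open positroid varieties whose points are regular
at $p$. Then $\{L_1\oplus_2L_2:\ L_i\in\Pi_i\}$ is an open positroid variety.
\end{lem}

\begin{proof}
Two special cases of (\ref{rank}) are
$$
r_L(I)=r_{L_1}(I),\qquad r_L(I\cup B)=r_{L_1}(I\cup p)+k_2-1
\qquad(I\subset A),
$$
and there are two symmetric ones. If a cyclic interval $I\cup J$ meets both
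$A$ and $B$ and contains neither, then $I$, $I\cup p$, $J$ and $J\cup p$ are
all cyclic intervals. So the interval ranks of $L_1$ and $L_2$ determine
those of $L$. By the special cases, the converse also holds.

It remains to see that every $L$ with these interval ranks is a 2-sum.
We have $r_L(A)+r_L(B)=\dim L+1$. Hence $\pr_AL/(L\cap\C^A)$ and
$\pr_BL/(L\cap\C^B)$ are one-dimensional, and $L$ is the preimage of the
graph of an isomorphism between them. Identifying both with $\C$ compatibly
with this isomorphism gives the required $L_1$ and $L_2$.
\end{proof}

Let $\Fl(k,A)$ be the manifold of flags $V\subset V'\subset\C^A$ with
$\dim V=k-1$ and $\dim V'=k$. A $k$-dimensional subspace
$L\subset\C^{A\cup\{p\}}$ which is regular at $p$ is the same as a flag
$$
(V,V')=(L\cap\C^A,\ \pr_AL)\in\Fl(k,A)
$$
together with an isomorphism $V'/V\simeq\C$, given by the $p$-th coordinate.
For $R\subset\Fl(k,A)$ we denote by $\widehat R\subset\Gr(k,A\cup\{p\})$ the
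set of all such $L$ whose flag lies in $R$.
Every torus-invariant set of subspaces regular at $p$ has this form.
In particular, for $0<r<m$ and $p=m$, we have $\Pi_{r,m}=\widehat R_{r,m}$
for a torus-invariant open set $R_{r,m}\subset\Fl(r,\{1,\dots,m-1\})$.

\begin{df}\label{subst}
Let $R_i\subset\Fl(k_i,A_i)$, $i=1,\dots,m-1$, be constructible sets.
Let $A$ be the ordered disjoint union of the $A_i$, and set
$k=r+\sum_i(k_i-1)$. The {\em substitution}
$$
R_{r,m}(R_1,\dots,R_{m-1})\subset\Fl(k,A)
$$
consists of the following flags. Choose $(V_i,V_i')\in R_i$ for each $i$.
Choose a flag $W\subset W'\subset\bigoplus_iV_i'/V_i$ which lies in $R_{r,m}$
for one, and hence for every, choice of bases of the lines $V_i'/V_i$.
Then take the preimages of $W$ and $W'$ in $\bigoplus_iV_i'$.
\end{df}

If $R$ is this substitution, then $\widehat R$ is precisely the set of
iterated 2-sums of points of $\widehat R_1,\dots,\widehat R_{m-1}$ with a point
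of $\Pi_{r,m}$, taken along the elements $1,\dots,m-1$.

\begin{df}
A {\em small tree} is a finite rooted plane tree in which every vertex $v$
other than a leaf has $m_v-1$ children, where $m_v\in\{3,4,5\}$, and carries a
label $r_v\in\{2,\,m_v-2\}$.
For a tree consisting of one leaf, let $R(\tau)$ be the single flag
$0\subset\C$. If the root of $\tau$ has label $r$ and subtrees
$\tau_1,\dots,\tau_{m-1}$, set
$$
R(\tau)=R_{r,m}\bigl(R(\tau_1),\dots,R(\tau_{m-1})\bigr).
$$
Finally, set $\Pi(\tau)=\widehat{R(\tau)}$.
\end{df}

By Lemma \ref{twosum}, $\Pi(\tau)$ is an open positroid variety in $\Gr(k,n)$,
where
$$
k=1+\sum_v(r_v-1),\qquad n=2+\sum_v(m_v-2),\qquad
\dim\Pi(\tau)=n-1+\sum_v(m_v-3).
$$
Uniform positroids of rank or corank one are themselves 2-sums of
three-element ones. So this construction gives all iterated 2-sums of the
$\Pi_{r,m}$ with $0<r<m\le5$.

We will compute $\csm(\Pi(\tau))$ one vertex at a time, as follows:
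\begin{itemize}
\item
Compactify a substitution by a variety carrying a $\mathbb P^1$-bundle
with $m$ sections;
\item
Show that its relative logarithmic tangent bundle has total Chern class
$1+\gamma$, where $\gamma$ is an explicit quadratic expression in divisors;
\item
Intersect with a Schubert class, and deduce the sign of $\gamma$ from
Lemma \ref{hodge}.
\end{itemize}

\section{Statement of the main result}

\begin{thm}\label{main}
Let $m\in\{3,4,5\}$ and $r\in\{2,m-2\}$.
Let $R_i\subset\Fl(k_i,A_i)$, $i=1,\dots,m-1$, be constructible sets such that
each $\csm(R_i)$ is positive, and set $R=R_{r,m}(R_1,\dots,R_{m-1})$.
Then $\csm(R)$ and $\csm(\widehat R)$ are positive.

In particular, for every small tree $\tau$, all Schubert coefficients of
$\csm(\Pi(\tau))\in H_*(\Gr(k,n))$ are nonnegative.
\end{thm}

\begin{rem}
The sets $R_i$ need not come from positroids. For example, by \cite{AMSS}, they
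may be arbitrary Schubert cells. Thus the conclusion also holds when Schubert
cells are placed at the leaves of a small tree.
\end{rem}

\begin{rem}
The bound $m\le5$ is used twice. It makes the logarithmic Chern class in
Lemma \ref{chern} stop in degree two, and it reduces the sign of that class to
the case treated in Lemma \ref{pentagon}. For $m\ge6$ there are terms of higher
degree, and we do not prove the theorem in that range.
\end{rem}

\section{Proof of Theorem \ref{main}}

We begin with the case $r=2$. Set $B=\prod_{i<m}\Fl(k_i,A_i)$, and let $\LL_i$
be the line bundle on $B$ with fiber $V_i'/V_i$.
On the Grassmann bundle of two-dimensional subspaces
$W'\subset\bigoplus_i\LL_i$ we have the rank two bundle $Q=(W')^*$.
The coordinate functions give maps $v_i:\LL_i^*\to Q$, $i<m$, whose images
span $Q$. Let $\pi:Y\to B$ be the projective variety of all
$$
(W',\ell_1,\dots,\ell_m),\qquad
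\ell_1,\dots,\ell_m\subset Q\ \text{lines},\qquad
\operatorname{im}v_i\subset\ell_i\ \text{ for } i<m.
$$
The annihilator of $\ell_m$ is a line $W\subset W'$. Taking the preimages of
$W$ and $W'$ in $\bigoplus_iV_i'$ defines a morphism
$$
h:Y\to\Fl(k,A).
$$
Indices of the lines $\ell_i$ are read modulo $m$. Set
$$
Z_i=\{v_i=0\}\quad(i<m),\qquad D_{ij}=\{\ell_i=\ell_j\}\quad(i\ne j),\qquad
D=\bigcup_{i<m}Z_i\ \cup\ \bigcup_{i=1}^mD_{i,i+1}.
$$

The map $\pi$ is Zariski locally trivial. To describe its fiber, take the
total space of the vector bundle $\bigoplus_{i<m}\ell_i$ over
$(\mathbb P^1)^m$, keep the open set where the vectors $v_i$ span $\C^2$, and
divide by the free action of $GL(2,\C)$.
In particular, the fiber is smooth and irreducible, and the lines $\ell_i$ are
never all equal. Diagonals in $(\mathbb P^1)^m$ indexed by the edges of a
forest meet transversally. Every proper set of edges of a cycle is a forest, so
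$\pi$ and $D$ satisfy the hypotheses of Lemma \ref{bundle}.
Two distinct edges also form a forest, so
\begin{equation}\label{proper}
D_{ij}\cap D_{kl}\ \text{ is empty or smooth over $B$ of codimension two if }
\{i,j\}\ne\{k,l\}.
\end{equation}

The complement of $D$ is the bundle of flags $(W,W')$ lying in $R_{2,m}$.
Hence $h$ maps $(Y\setminus D)\cap\pi^{-1}(\prod_iR_i)$ onto $R$.
This map is injective. Indeed, a point of $\Pi_{r,m}$ is regular at every
coordinate, so $W'$ projects onto each $\LL_i$ and $W$ contains no $\LL_i$.
Therefore the image flag $(V,V')$ determines
$V_i'=\pr_{A_i}V'$ and $V_i=V\cap\C^{A_i}$, and then it determines $(W,W')$.
By Lemma \ref{bundle},
\begin{equation}\label{push}
\csm(R)=h_*\Bigl(c\bigl(T_{Y/B}(-\log D)\bigr)\cap
\pi^*\bigl(\csm(R_1)\times\dots\times\csm(R_{m-1})\bigr)\Bigr).
\end{equation}

If $r=m-2$, we construct $Y$ from the line bundles $\LL_i^*$ instead of
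$\LL_i$, and we define $h$ using the flag $(W')^\perp\subset W^\perp$ in
$\bigoplus_i\LL_i$. The same argument gives (\ref{push}).
From now on we only use that $h$ is a morphism to a flag manifold, so the two
cases can be treated together.

Define classes on $Y$ by
$$
x_i=\tfrac12c_1(Q)-c_1(\ell_i),\qquad e=\tfrac14c_1(Q)^2-c_2(Q),\qquad
\gamma=\sum_{i=1}^mx_ix_{i+1}-(m-4)\,e.
$$
Since $\ell_i$ is a subbundle of $Q$, we have $x_i^2=e$ for all $i$.
Since $D_{ij}$ is the zero locus of $\ell_i\otimes\ell_j\to\det Q$, we have
$[D_{ij}]=x_i+x_j$.

\begin{lem}\label{chern}
$c\bigl(T_{Y/B}(-\log D)\bigr)=1+\gamma$.
\end{lem}

\begin{proof}
The description of the fiber as a quotient gives, in $K$-theory,
$$
T_{Y/B}=\sum_{i=1}^m\operatorname{Hom}(\ell_i,Q/\ell_i)
+\sum_{i<m}\mathcal O(Z_i)-\operatorname{End}Q.
$$
Passing to the logarithmic tangent bundle divides the Chern class by
$1+[D']$ for each component $D'$ of $D$. The factors of the $Z_i$ cancel, and
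$c(\operatorname{End}Q)=1-4e$. Hence
$$
c\bigl(T_{Y/B}(-\log D)\bigr)=
\frac{\prod_{i=1}^m(1+2x_i)}{(1-4e)\prod_{i=1}^m(1+x_i+x_{i+1})}.
$$
We claim that, in the ring $\mathbb Q[x_1,\dots,x_m,e]/(x_i^2-e)$,
\begin{multline}\label{identity}
\prod_{i=1}^m(1+2x_i)-(1+\gamma)(1-4e)\prod_{i=1}^m(1+x_i+x_{i+1})\\
=(2x_1)^{5-m}(1+2x_1)^m\prod_{i=1}^{m-1}(x_i+x_{i+1}).
\end{multline}
This ring is free over $\mathbb Q[e]$ on the squarefree monomials.
So it suffices to check (\ref{identity}) under the substitutions
$x_i=\pm t$, $e=t^2$, which are the restrictions to the torus fixed points of
$(\mathbb P^1)^m$.
Suppose that the cyclic sequence of signs changes $2s$ times. Then
$$
\prod_{i=1}^m(1+2x_i)=(1-4e)^s\prod_{i=1}^m(1+x_i+x_{i+1}),
\qquad \gamma=4(1-s)e.
$$
Since $m\le5$, we have $s\le2$. For $s=1$ and $s=2$ both sides of
(\ref{identity}) vanish. For $s=0$ both are equal to $16x_1^4(1+2x_1)^m$.
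This proves the claim.

The right side of (\ref{identity}) vanishes on $Y$, because
$D_{12}\cap\dots\cap D_{m-1,m}$ is empty. The lemma follows.
\end{proof}

For $m=3$ and $m=4$ the class $\gamma$ is a product of two divisors, namely
\begin{equation}\label{small}
\gamma=[D_{12}][D_{13}]\quad(m=3),\qquad\gamma=[D_{13}][D_{24}]\quad(m=4).
\end{equation}
For $m=5$ we need the following inequality.

\begin{lem}\label{pentagon}
Let $x_i$, $i\in\mathbb Z/5$, be vectors in a real vector space with a
Lorentzian form. Suppose that $x_i\cdot x_i=e$ for all $i$, and that
\begin{equation}\label{hyp}
(x_i+x_j)\cdot(x_k+x_l)\ge0
\end{equation}
for all distinct two-element sets $\{i,j\}$ and $\{k,l\}$. Then
$\sum_ix_i\cdot x_{i+1}\ge e$.
\end{lem}

\begin{proof}
Set $\Delta_i=x_{i-1}+x_{i+1}$. By (\ref{hyp}), the numbers
$$
\varepsilon_i=\Delta_i\cdot\Delta_{i+1},\qquad
p_i=\Delta_{i-1}\cdot\Delta_{i+1},\qquad
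q_i=(x_{i-1}+x_i)\cdot(x_i+x_{i+1})
$$
are nonnegative. Set $d=2e+\sum_{\{i,j\}}x_i\cdot x_j$, where the sum runs over
the ten two-element sets. Expanding the products gives
\begin{align}
\varepsilon_i+p_i+p_{i+1}&=d,\label{one}\\
\Delta_i\cdot\Delta_i&=p_{i-1}+p_i+p_{i+1}-d+q_i,\label{two}\\
\sum_ix_i\cdot x_{i+1}-e&=2d-\sum_ip_i.\label{three}
\end{align}
Suppose that the lemma fails, so that $\delta=\sum_ip_i-2d>0$.
By (\ref{one}),
\begin{equation}\label{pi}
p_i=\delta+\varepsilon_{i+1}+\varepsilon_{i+3}>0,\qquad d>0.
\end{equation}

Let $N$ be the symmetric $5\times5$ matrix with $N_{ii}=-1$,
$N_{i,i\pm1}=1$ and all other entries zero. Its eigenvalues are
$2\cos(2\pi j/5)-1$, so one is positive and four are negative.
Set $P=\operatorname{diag}(p_i)$. By (\ref{one}) and (\ref{two}), the Gram
matrix of the $\Delta_i$ is
$$
dN+NPN+\operatorname{diag}(q_i).
$$
Hence $dN+NPN$ is Lorentzian, and so is the congruent matrix $dN^{-1}+P$.
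We count the positive eigenvalues of
$$
\begin{pmatrix} dN^{-1} & I\\ I & -P^{-1}\end{pmatrix}
$$
in two ways. The lower right block is negative definite, with Schur
complement $dN^{-1}+P$. So there is at most one positive eigenvalue.
The upper left block already has one. So its Schur complement
$-P^{-1}-d^{-1}N$ has none. That is, $dP^{-1}+N$ is positive semidefinite.

The principal submatrix of $dP^{-1}+N$ on the indices $1,2,3,4$ is
tridiagonal, with diagonal entries $\alpha_i=(d-p_i)/p_i$ and off-diagonal
entries $1$. Its determinant is
$(\alpha_1\alpha_2-1)(\alpha_3\alpha_4-1)-\alpha_1\alpha_4$, and
$\alpha_i\alpha_{i+1}-1=d\varepsilon_i/(p_ip_{i+1})$ by (\ref{one}). Therefore
\begin{equation}\label{minor}
d^2\varepsilon_1\varepsilon_3\ \ge\ p_2\,p_3\,(d-p_1)(d-p_4).
\end{equation}

Rotating the indices, we may assume that $f=\varepsilon_2$ is the smallest of
the $\varepsilon_i$. Set
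$$
a=\varepsilon_1,\qquad b=\varepsilon_3,\qquad
u=\delta+\varepsilon_0,\qquad v=\delta+\varepsilon_4.
$$
Then $u,v>f\ge0$. By (\ref{one}) and (\ref{pi}),
$$
p_2=b+u,\qquad p_3=a+v,\qquad d-p_1=a+b+u,\qquad d-p_4=a+b+v,
$$
and $d-f=a+b+u+v$. It follows that
$$
p_2(d-p_4)=b(d-f)+u(a+v),\qquad p_3(d-p_1)=a(d-f)+v(b+u).
$$
By the Cauchy--Schwarz inequality,
\begin{align*}
\sqrt{p_2\,p_3\,(d-p_1)(d-p_4)}
&\ge\sqrt{ab}\,(d-f)+\sqrt{uv(a+v)(b+u)}\\
&>\sqrt{ab}\,(d-f)+f\sqrt{ab}=d\sqrt{\varepsilon_1\varepsilon_3}.
\end{align*}
This contradicts (\ref{minor}).
\end{proof}

We return to (\ref{push}). By hypothesis,
$\csm(R_1)\times\dots\times\csm(R_{m-1})$ is a nonnegative combination of the
classes of products $S\subset B$ of Schubert varieties.
Each $Y_S=\pi^{-1}(S)$ is an irreducible projective variety.
By Lemma \ref{chern}, it suffices to show that
$$
h_*[Y_S]\qquad\text{and}\qquad h_*\bigl(\gamma\cap[Y_S]\bigr)
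$$
are positive. The first class is effective.
For the second, fix a Schubert variety $Z\subset\Fl(k,A)$ of codimension
$\dim Y_S-2$, and set
$$
\xi\cdot\eta=\int_{Y_S}\xi\,\eta\,h^*[Z].
$$
By (\ref{proper}), the class $[D_{ij}][D_{kl}]\cap[Y_S]$ is effective whenever
$\{i,j\}\ne\{k,l\}$. Its push-forward is therefore positive, and (\ref{hyp})
holds. Together with (\ref{small}), this gives
$\int_{Y_S}\gamma\,h^*[Z]\ge0$ for $m=3$ and $m=4$.

For $m=5$, the form is Lorentzian by Lemma \ref{hodge}, and
$x_i\cdot x_i=\int_{Y_S}e\,h^*[Z]$ does not depend on $i$.
So Lemma \ref{pentagon} gives $\int_{Y_S}\gamma\,h^*[Z]\ge0$ in this case too.
Since $Z$ was arbitrary, $\csm(R)$ is positive.

Finally, let $\LL=V'/V$ on $\Fl(k,A)$, and let $\rho$ be the projection of the
bundle $\mathbb P(\LL\oplus\C)$ of lines in $\LL\oplus\C$.
Taking the preimage of a line in $V'\oplus\C$ defines a morphism
$j:\mathbb P(\LL\oplus\C)\to\Gr(k,A\cup\{p\})$.
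It maps the complement in $\rho^{-1}(R)$ of the two coordinate sections
bijectively onto $\widehat R$.
The relative logarithmic tangent bundle for these two sections is trivial.
By Lemma \ref{bundle},
$$
\csm(\widehat R)=j_*\rho^*\csm(R),
$$
which is effective and hence positive.
The statement about small trees follows by induction on the number of
vertices, starting from the class of a point. \qed

\section{An example on the Grassmannian $\Gr(2,5)$}

The tree with one vertex, four leaves and label $2$ gives
$\Pi(\tau)=\Pi_{2,5}$. To compute its class, it is convenient to keep a fifth
vector $v_5\in\ell_5$ in the construction of $Y$ and to add $Z_5=\{v_5=0\}$
to $D$. The proof of Lemma \ref{chern} is unchanged. We obtain a birational
map $h:Y\to\Gr(2,5)$, and $Q$ is the pull-back of the dual tautological bundle.

Let $\sigma_\lambda$ denote the Schubert classes in cohomology. We have
$x_i=\frac12\sigma_1-[Z_i]$ and $e=\frac14\sigma_1^2-\sigma_{11}$.
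The map $h$ lowers the dimension of $Z_i$ and of $Z_i\cap Z_j$, so
$h_*(x_ix_j)=\frac14\sigma_1^2$ for $i\ne j$. Therefore
$$
\csm(\Pi_{2,5})=1+h_*\gamma=1+\tfrac54\sigma_1^2-e=1+\sigma_2+2\sigma_{11}.
$$

Joining $s$ such vertices in any way gives open positroid varieties of
dimension $5s+1$ in $\Gr(s+1,3s+2)$. By (\ref{push}) and Lemma \ref{chern},
the class of each is a sum of $2^s$ terms, obtained by choosing $1$ or
$\gamma$ at every vertex. These terms lie in the codimensions
$0,2,\dots,2s$, and the proof shows that each of them is positive.

The Hodge index theorem cannot be dropped from this argument.
Five orthonormal vectors satisfy (\ref{hyp}), but for them
$\sum_ix_i\cdot x_{i+1}-e=-1$.
In the notation of Lemma \ref{pentagon}, effectivity gives the inequalities
$p_i+p_{i+1}\le d$, whose sum is only $\sum_ip_i\le\frac52d$.
The required bound $\sum_ip_i\le2d$ has the form of the classical odd cycle
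inequality for stable sets in a pentagon.

\begin{thebibliography}{AMSS}

\bibitem[A]{A} P.~Aluffi,
{\em Differential forms with logarithmic poles and
Chern--Schwartz--MacPherson classes of singular varieties},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 329} (1999).

\bibitem[AM]{AM} P.~Aluffi and L.~Mihalcea,
{\em Chern classes of Schubert cells and varieties},
J. Algebraic Geom. {\bf 18} (2009).

\bibitem[AMSS]{AMSS} P.~Aluffi, L.~Mihalcea, J.~Sch\"urmann and C.~Su,
{\em Shadows of characteristic cycles, Verma modules, and positivity of
Chern--Schwartz--MacPherson classes of Schubert cells},
Duke Math. J. {\bf 172} (2023).

\bibitem[FGSX]{FGSX} N.~Fan, P.~Guo, C.~Su and R.~Xiong,
{\em Chern classes of open projected Richardson varieties and of affine
Schubert cells}, preprint, 2025.

\bibitem[FGX]{FGX} N.~Fan, P.~Guo and R.~Xiong,
{\em Pieri and Murnaghan--Nakayama type rules for Chern classes of Schubert
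cells}, preprint, 2022.

\bibitem[H]{H} J.~Huh,
{\em Positivity of Chern classes of Schubert cells and varieties},
J. Algebraic Geom. {\bf 25} (2016).

\bibitem[Kl]{Kl} S.~Kleiman,
{\em The transversality of a general translate},
Compositio Math. {\bf 28} (1974).

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~Speyer,
{\em Positroid varieties: juggling and geometry},
Compos. Math. {\bf 149} (2013).

\bibitem[Ku]{Ku} S.~Kumar,
{\em Conjectural positivity of Chern--Schwartz--MacPherson classes for
Richardson cells}, Int. Math. Res. Not. (2024).

\bibitem[LS]{LS} M.~Larson and A.~Stapledon,
{\em Positivity properties of Schur classes}, arXiv:2609.13025.

\bibitem[Mac]{Mac} R.~MacPherson,
{\em Chern classes for singular algebraic varieties},
Ann. of Math. {\bf 100} (1974).

\bibitem[O]{O} J.~Oxley,
{\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem[RT]{RT} J.~Ross and M.~Toma,
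{\em Hodge--Riemann relations for Schur classes of ample vector bundles},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56} (2023).

\bibitem[SSW]{SSW} J.~Sch\"urmann, C.~Simpson and B.~Wang,
{\em A new generic vanishing theorem on homogeneous varieties and the
positivity conjecture for triple intersections of Schubert cells},
Compos. Math. {\bf 161} (2025).

\bibitem[SXZ]{SXZ} C.~Su, R.~Xiong and C.~Zhong,
{\em Motivic Chern classes of open projected Richardson varieties and of
affine Schubert cells}, arXiv:2603.07269.

\end{thebibliography}

\end{document}
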